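\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[The Calder\'on problem for Lipschitz conductivities]{An elementary proof of uniqueness in the Calder\'on problem for Lipschitz conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro and Rogers proved that, in dimensions $n\ge3$, a positive Lipschitz conductivity on a bounded Lipschitz domain is determined by its Dirichlet-to-Neumann map. We give a short, self-contained proof. Their Carleman estimate in spaces of Bourgain type is replaced by two explicitly solved first-order ordinary differential equations and one division on the Fourier side. We also prove the averaging lemma and the boundary determination that the argument needs, so only textbook facts are quoted.
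\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with Lipschitz boundary. A \emph{Lipschitz conductivity} is a Lipschitz function $\gamma:\overline\Omega\to(0,\infty)$. A \emph{$\gamma$-solution} is a weak solution $u\in H^1(\Omega)$ of $\nabla\cdot(\gamma\nabla u)=0$. The Dirichlet-to-Neumann map $\Lambda_\gamma:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
\begin{equation}\label{DN}
\langle\Lambda_\gamma u,v\rangle=\int_\Omega\gamma\,\nabla u\cdot\nabla v
\qquad\text{for $\gamma$-solutions $u$ and all }v\in H^1(\Omega),
\end{equation}
where on the left $u$ and $v$ stand for their traces. Functions may be complex valued, and both the dot product and the pairing are bilinear. Taking $v$ to be a $\gamma$-solution shows that $\Lambda_\gamma$ is symmetric.

\begin{theorem}[Caro and Rogers \cite{CR}]\label{main}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $\gamma_1,\gamma_2$ be Lipschitz conductivities. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$.
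\end{theorem}

We deduce it from the following density statement.

\begin{theorem}\label{dense}
Let $n\ge3$ and let $\gamma_1,\gamma_2$ be any two Lipschitz conductivities on $\Omega$. The products $u_1u_2$, where $u_j$ is a $\gamma_j$-solution, span a dense subspace of $W^{1,1}(\Omega)$.
\end{theorem}

\subsection*{Previous results}
The problem was posed by Calder\'on \cite{C}. For $n\ge3$, Sylvester and Uhlmann \cite{SU} proved uniqueness for smooth conductivities. The regularity was lowered to $3/2$ derivatives in \cite{B1,PPU,BT}. Haberman and Tataru \cite{HT} treated $C^1$ conductivities, and Lipschitz conductivities with $\|\nabla\log\gamma\|_\infty$ small. They introduced Fourier norms adapted to the conjugated Laplacian, together with an average over the complex frequency.

Caro and Rogers \cite{CR} removed the smallness condition. They pass to the Schr\"odinger equation with the distributional potential $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, and prove a Carleman estimate with a convex weight in variants of the Haberman--Tataru norms. This requires commutator and pseudo-locality estimates for a fractional power of a Fourier multiplier, and a further multiplier lemma to remove the weight.

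The simplest previous proof that we know is due to Caro, Garc\'ia-Ferrero and Rogers \cite{CGR}, who also obtain a reconstruction algorithm. They combine an $L^2$ Carleman estimate with the localisation estimates of \cite{HT}, and build the convex weight into a two-parameter family of Banach spaces. They then bound the inverse of the conjugated Laplacian, and multiplication by $q$, between these spaces and their duals, so as to obtain a contraction.

Stronger uniqueness theorems have been obtained by heavier methods. Haberman \cite{H} treated uniformly elliptic conductivities in $W^{1,n}$ for $n=3,4$. The preprint of Chen, Jiang, Liu and Tao \cite{CJLT} treats this class for all $n\ge4$, using partial inverses and averaged trace norms. The preprint of Liu \cite{L} develops that method to treat $C^{0,\alpha}$ for $n=3$ and $\alpha>(37-2\sqrt{134})/17\approx0.815$. We do not recover these results, nor the reconstruction in \cite{CGR}.

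\subsection*{What is new}
Our contribution is a simpler proof of Theorem~\ref{main}, with no additional hypothesis. The main work in \cite{CR} and \cite{CGR} is to make the convex weight compatible with the Haberman--Tataru norms. We show that this work can be omitted, because the weight is needed only in $L^2$.

We keep the equation in the form $\Delta u+A\cdot\nabla u=0$, with $A=\nabla\log\gamma\in L^\infty$. The remainder in an exponentially growing solution then solves an equation with a fixed source in $H^{-1}$. We divide this source by the symbol of the conjugated Laplacian, away from the zeros of the symbol. Since $A$ is bounded, the resulting error lies in $L^2$. The error need not be small, but an $L^2$ solvability estimate removes it in one step, with no loss in the large parameter (Proposition~\ref{rough}). The $L^2$ estimate in turn follows from an explicit formula and Young's inequality (Lemma~\ref{L2}). These two arguments replace Sections 2 and 4 of \cite{CR}. We also have no need for the potential $q$, or for extensions of $\gamma_1$ and $\gamma_2$ that agree outside $\Omega$.

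\subsection*{Ideas taken from elsewhere}
Exponentially growing solutions come from \cite{C,SU}. The norms \eqref{norms} and the averaging come from \cite{HT}; Lemma~\ref{average} is a qualitative version of their averaged estimate. The first-order form of the equation was used, with a mollified amplitude, in \cite{PPU}. Absorbing a first-order term by a convexified weight is standard \cite{DKSU,KU}, and estimates like Lemma~\ref{L2} are usually derived from Carleman estimates by duality. Factoring the Laplacian into first-order ordinary differential operators is also classical; see \cite{KSU} and \cite[Lemma 2.1]{L} for related uses. Identity \eqref{identity} is essentially Brown's form \cite{B1} of Alessandrini's identity. Lemma~\ref{boundary} is known \cite{A,B2}, and our proof is a soft version of the energy localisation of Kohn and Vogelius \cite{KV}.

None of the results just cited is used below. Besides basic Fourier and functional analysis, we use that Lipschitz functions extend to $\R^n$, and four standard facts about Sobolev spaces on a bounded Lipschitz domain: the trace theorem, Rellich's theorem, Dirichlet's principle, and the density of $C_c^\infty(\R^n)|_\Omega$.

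\section{Sources in $L^2$}\label{secL2}

Fix an open ball $B\supset\overline\Omega$, of diameter $d$, and a function $\chi\in C_c^\infty(B)$ equal to $1$ on $\Omega$. Let $A\in L^\infty(\R^n;\R^n)$ and $L=\Delta+A\cdot\nabla$. The vector $\zeta\in\C^n$ will always satisfy
\begin{equation}\label{zeta}
\zeta\cdot\zeta=0,\qquad \tau:=|\operatorname{Re}\zeta|=|\operatorname{Im}\zeta|\ge1 .
\end{equation}
Conjugating $\nabla$, $\Delta$ and $L$ by $e^{\zeta\cdot x}$ gives
\[
\nabla_\zeta=\nabla+\zeta,\qquad
\Delta_\zeta=\Delta+2\zeta\cdot\nabla,\qquad
L_\zeta=e^{-\zeta\cdot x}Le^{\zeta\cdot x}=\Delta_\zeta+A\cdot\nabla_\zeta .
\]
Equations are understood in the sense of distributions, and Fourier transforms are unitary. In Sections~\ref{secL2} and~\ref{secrough}, constants $C$ depend only on $d$, $\chi$ and $\|A\|_\infty$. They never depend on $\zeta$.

\begin{lemma}\label{L2}
For every $h\in L^2(B)$ there is $r\in H^1(B)$ such that $L_\zeta r=h$ in $B$ and
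\[
\tau\|r\|_{L^2(B)}+\|\nabla_\zeta r\|_{L^2(B)}\le C\|h\|_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
After a rigid motion we may write $x=(t,y)\in\R\times\R^{n-1}$, with $\operatorname{Re}\zeta=(\tau,0)$ and $B\subset S:=(0,d)\times\R^{n-1}$. Put
\[
\varphi(t)=\tau t+\tfrac12Mt^2,\qquad M=40\pi(1+\|A\|_\infty^2).
\]
We write $|V|_\varphi=\|e^{-\varphi}V\|_{L^2(0,d)}$ and $\|F\|_\varphi=\|e^{-\varphi}F\|_{L^2(S)}$.

We first solve $\Delta u=F$ in $S$, for $F\in L^2(S)$. Let $G(t)=G(t,\eta)$ be the Fourier transform of $F$ in $y$, and let $\mu=|\eta|$. The equation becomes $(\partial_t-\mu)(\partial_t+\mu)U=G$. Let $t_0$ be the point where the convex function $\psi(t)=\varphi(t)-\mu t$ attains its minimum on $[0,d]$; it depends continuously on $\mu$. Define
\[
V(t)=\int_{t_0}^te^{\mu(t-s)}G(s)\,ds,\qquad
U(t)=\int_0^te^{-\mu(t-s)}V(s)\,ds .
\]
Then $V'-\mu V=G$ and $U'+\mu U=V$, so $U$ is a solution.

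If $s$ lies between $t_0$ and $t$, then $\psi'(s)(t-s)\ge0$, and hence
\[
\psi(t)-\psi(s)=\psi'(s)(t-s)+\tfrac12M(t-s)^2\ge\tfrac12M(t-s)^2 .
\]
Also $\varphi(t)-\varphi(s)\ge\tau(t-s)$ for $0\le s\le t$. Therefore
\begin{align*}
e^{-\varphi(t)}|V(t)|&\le\int_0^de^{-M(t-s)^2/2}\,e^{-\varphi(s)}|G(s)|\,ds,\\
e^{-\varphi(t)}|U(t)|&\le\int_0^te^{-(\tau+\mu)(t-s)}\,e^{-\varphi(s)}|V(s)|\,ds .
\end{align*}
Young's convolution inequality and the relation $U'=V-\mu U$ give
\[
|V|_\varphi\le\sqrt{2\pi/M}\,|G|_\varphi,\qquad
(\tau+\mu)|U|_\varphi\le|V|_\varphi,\qquad
|U'|_\varphi\le2|V|_\varphi .
\]
Let $TF$ be the inverse Fourier transform of $U$ in $\eta$. Squaring and integrating in $\eta$, we see that $T:L^2(S)\to H^1(S)$ is a linear map satisfying
\begin{equation}\label{T}
\Delta TF=F,\qquad
\tau^2\|TF\|_\varphi^2+\|\nabla TF\|_\varphi^2\le\frac{10\pi}{M}\|F\|_\varphi^2 .
\end{equation}

By the choice of $M$, the operator $A\cdot\nabla T$ has norm at most $1/2$ with respect to $\|\cdot\|_\varphi$. Thus $u=T(I+A\cdot\nabla T)^{-1}F$ solves $Lu=F$ in $S$, and \eqref{T} gives $\tau\|u\|_\varphi+\|\nabla u\|_\varphi\le C\|F\|_\varphi$.

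Now take $F=e^{\zeta\cdot x}h$, extended by zero to $S$, and put $r=e^{-\zeta\cdot x}u|_B$. Then $L_\zeta r=h$ and $\nabla_\zeta r=e^{-\zeta\cdot x}\nabla u$. The estimate follows because
$e^{-\varphi}\le|e^{-\zeta\cdot x}|\le e^{Md^2/2}e^{-\varphi}$ on $S$.
\end{proof}

\section{Sources in $H^{-1}$}\label{secrough}

In this section $\|\cdot\|$ is the norm of $L^2(\R^n)$. The symbol of $\Delta_\zeta$ is $p_\zeta(\xi)=-|\xi|^2+2i\zeta\cdot\xi$. Put $m_\zeta=\tau+|p_\zeta|$ and, following \cite{HT},
\begin{equation}\label{norms}
\|w\|_{X_\zeta}=\|m_\zeta^{1/2}\widehat w\|,\qquad
\|f\|_{X_\zeta^*}=\|m_\zeta^{-1/2}\widehat f\| .
\end{equation}
Taking the real part of $p_\zeta$ gives
\[
|\xi|^2\le|p_\zeta|+2\tau|\xi|\le|p_\zeta|+2\tau^2+\tfrac12|\xi|^2,
\]
so $|\xi|^2\le4\tau m_\zeta$. In particular, for each fixed $\zeta$ the norms \eqref{norms} are equivalent to those of $H^1(\R^n)$ and $H^{-1}(\R^n)$. Since also $\tau\le m_\zeta$, Plancherel's theorem gives
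\begin{gather}
\|w\|\le\tau^{-1/2}\|w\|_{X_\zeta},\qquad
\|\nabla w\|\le2\tau^{1/2}\|w\|_{X_\zeta},\label{lower}\\
\tau^{1/2}\|w\|_{X_\zeta}\le\|m_\zeta\widehat w\|\le\tau\|w\|+\|\Delta_\zeta w\| .\label{upper}
\end{gather}

\begin{proposition}\label{rough}
For every $f\in H^{-1}(\R^n)$ there is $w\in H^1(\R^n)$ such that
\[
L_\zeta w=f\quad\text{in }\Omega,\qquad \|w\|_{X_\zeta}\le C\|f\|_{X_\zeta^*}.
\]
\end{proposition}

\begin{proof}
Define $w_0$ by $\widehat{w_0}=\widehat f/p_\zeta$ where $|p_\zeta|>\tau$, and $\widehat{w_0}=0$ elsewhere. On the first set $m_\zeta\le2|p_\zeta|$, and on the second $m_\zeta\le2\tau$. Hence
\[
\|w_0\|_{X_\zeta}\le2\|f\|_{X_\zeta^*},\qquad
\|f-\Delta_\zeta w_0\|\le(2\tau)^{1/2}\|f\|_{X_\zeta^*}.
\]
By \eqref{lower} and $|\zeta|=\sqrt2\,\tau$, we have $\|\nabla_\zeta w_0\|\le4\tau^{1/2}\|w_0\|_{X_\zeta}$. So the error
\[
h:=f-L_\zeta w_0=(f-\Delta_\zeta w_0)-A\cdot\nabla_\zeta w_0
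\]
belongs to $L^2(\R^n)$, and $\|h\|\le C\tau^{1/2}\|f\|_{X_\zeta^*}$.

Let $r$ be given by Lemma~\ref{L2} for $h|_B$, and set $w=w_0+\chi r$. Then $w\in H^1(\R^n)$ and $L_\zeta w=f$ in $\Omega$. By the product rule,
\[
\Delta_\zeta(\chi r)=\chi\,(h-A\cdot\nabla_\zeta r)+2\nabla\chi\cdot\nabla_\zeta r+(\Delta\chi)\,r\qquad\text{in }\R^n .
\]
Lemma~\ref{L2} therefore gives $\tau\|\chi r\|+\|\Delta_\zeta(\chi r)\|\le C\|h\|$. By \eqref{upper},
\[
\|\chi r\|_{X_\zeta}\le C\tau^{-1/2}\|h\|\le C\|f\|_{X_\zeta^*}.\qedhere
\]
\end{proof}

\section{Density of products}

Let $\theta=\theta_1+i\theta_2$, where $\theta_1,\theta_2\in\R^n$ are orthonormal. For $z\in\C$ with $|z|\ge1$, the vector $\zeta=z\theta$ satisfies \eqref{zeta} with $\tau=|z|$. Let $D_\lambda=\{z\in\C:1\le|z|\le\lambda\}$, and let $d^2z$ denote area measure.

\begin{lemma}\label{average}
For every $f\in H^{-1}(\R^n)$,
\[
\lim_{\lambda\to\infty}\frac1{\lambda^2}\int_{D_\lambda}\|f\|_{X_{z\theta}^*}^2\,d^2z=0 .
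\]
\end{lemma}

\begin{proof}
By Tonelli's theorem, the expression under the limit equals $\int J_\lambda|\widehat f|^2\,d\xi$, where
\[
J_\lambda(\xi)=\frac1{\lambda^2}\int_{D_\lambda}\frac{d^2z}{m_{z\theta}(\xi)} .
\]
Fix $\xi$ such that $b:=2i\theta\cdot\xi\ne0$; this excludes only a null set. Then $p_{z\theta}(\xi)=b(z-z_0)$ with $z_0=|\xi|^2/b$. Treating $|z-z_0|\le\lambda$ and $|z-z_0|>\lambda$ separately gives $\int_{D_\lambda}|z-z_0|^{-1}d^2z\le2\pi\lambda+\pi\lambda$. Thus
\[
J_\lambda(\xi)\le\frac{3\pi}{\lambda|b|}\longrightarrow0 .
\]
For $z\in D_\lambda$ we have $1+|\xi|^2\le m_{z\theta}(\xi)+\lambda|b|$. Dividing by $m_{z\theta}(\xi)$ and integrating in $z$, we get
\[
(1+|\xi|^2)J_\lambda(\xi)\le\pi+\lambda|b|J_\lambda(\xi)\le4\pi .
\]
Since $|\widehat f|^2/(1+|\xi|^2)$ is integrable, dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Let $\ell$ be a bounded linear functional on $W^{1,1}(\Omega)$ that vanishes on all the products. By the Hahn--Banach theorem it suffices to show that $\ell=0$.

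The exponentials $e^{ik\cdot x}$, $k\in\R^n$, span a dense subspace of $W^{1,1}(\Omega)$. Indeed, $C_c^\infty(\R^n)|_\Omega$ is dense, and the Fourier series of a test function on a large cube converges in $C^1$. Moreover, multiplication by $(\gamma_1\gamma_2)^{-1/2}$ is an isomorphism of $W^{1,1}(\Omega)$. So it suffices to prove
\begin{equation}\label{goal}
\ell\big((\gamma_1\gamma_2)^{-1/2}e^{ik\cdot x}\big)=0\qquad\text{for every }k\in\R^n .
\end{equation}
Fix $k$. Since $n\ge3$, we can choose $\theta$ as above with $\theta\cdot k=0$. For $|z|\ge1$ put $\zeta_1=z\theta$ and $\zeta_2=-z\theta$.

\smallskip
\emph{The solutions.} Extend each $\log\gamma_j$ to a real Lipschitz function on $\R^n$, in any way, and set
\[
A_j=\nabla\log\gamma_j,\qquad L_j=\Delta+A_j\cdot\nabla,\qquad a_j=\gamma_j^{-1/2}e^{ik\cdot x/2}.
\]
Then $2\nabla a_j+A_ja_j=ika_j$. Since $\zeta_j\cdot k=0$,
\[
(L_j)_{\zeta_j}a_j=L_ja_j+\zeta_j\cdot(2\nabla a_j+A_ja_j)=L_ja_j .
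\]
As $\chi a_j\in H^1(\R^n)$, the distribution $f_j=-L_j(\chi a_j)$ belongs to $H^{-1}(\R^n)$. It does not depend on $z$, and it equals $-L_ja_j$ in $\Omega$. Proposition~\ref{rough} gives $w_j\in H^1(\R^n)$ with
\begin{equation}\label{wj}
(L_j)_{\zeta_j}(a_j+w_j)=0\quad\text{in }\Omega,\qquad
\|w_j\|_{X_{\zeta_j}}\le C\|f_j\|_{X_{\zeta_j}^*}.
\end{equation}
The function $u_j=e^{\zeta_j\cdot x}(a_j+w_j)\in H^1(\Omega)$ therefore solves $L_ju_j=0$ in $\Omega$. Testing this equation against $\gamma_j\phi$, with $\phi\in H_0^1(\Omega)$, shows that $u_j$ is a $\gamma_j$-solution. Since $\zeta_1+\zeta_2=0$,
\begin{equation}\label{expand}
0=\ell(u_1u_2)=\ell(a_1a_2)+\ell(a_2w_1)+\ell(a_1w_2)+\ell(w_1w_2).
\end{equation}

\smallskip
\emph{The error terms.} The functionals $w\mapsto\ell(a_2w)$ and $w\mapsto\ell(a_1w)$ are bounded on $H^1(\R^n)$. They can thus be written as $\int\widehat w\,\overline{\widehat{g_1}}\,d\xi$ and $\int\widehat w\,\overline{\widehat{g_2}}\,d\xi$, with $g_1,g_2\in H^{-1}(\R^n)$ independent of $z$. By the Cauchy--Schwarz inequality,
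\[
|\ell(a_2w_1)|+|\ell(a_1w_2)|\le\sum_{j=1}^2\|g_j\|_{X_{\zeta_j}^*}\|w_j\|_{X_{\zeta_j}} .
\]
For the last term we use \eqref{lower}, in which $\tau=|z|$ for both $\zeta_1$ and $\zeta_2$:
\begin{align*}
\|w_1w_2\|_{W^{1,1}(\Omega)}
&\le\|w_1\|_{L^2}\|w_2\|_{L^2}+\|\nabla w_1\|_{L^2}\|w_2\|_{L^2}+\|w_1\|_{L^2}\|\nabla w_2\|_{L^2}\\
&\le5\|w_1\|_{X_{\zeta_1}}\|w_2\|_{X_{\zeta_2}} .
\end{align*}
Inserting these bounds and \eqref{wj} into \eqref{expand} gives
\[
|\ell(a_1a_2)|\le C\Big(\|f_1\|_{X_{z\theta}^*}^2+\|g_1\|_{X_{z\theta}^*}^2+\|f_2\|_{X_{-z\theta}^*}^2+\|g_2\|_{X_{-z\theta}^*}^2\Big)
\]
for all $|z|\ge1$, with $C$ independent of $z$. The left side does not depend on $z$. By Lemma~\ref{average}, applied with $\theta$ and with $-\theta$, the mean of the right side over $D_\lambda$ tends to zero as $\lambda\to\infty$. Hence $\ell(a_1a_2)=0$, which is \eqref{goal}.
\end{proof}

\section{Uniqueness}

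\begin{lemma}\label{boundary}
If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Suppose not. After exchanging the indices if necessary, there are $\delta>0$ and a ball $B_1$ centred on $\partial\Omega$ such that $\gamma_1-\gamma_2\ge\delta$ on $\Omega\cap B_1$. Let $B_0$ be a smaller concentric ball. Let $E$ be the space of real $\gamma_1$-solutions whose trace is that of a function in $C_c^\infty(B_0)$. This space is infinite dimensional, since there are infinitely many such nonzero traces with disjoint supports.

Let $u\in E$. By Dirichlet's principle,
\[
\int_\Omega\gamma_1|\nabla u|^2=\langle\Lambda_{\gamma_1}u,u\rangle=\langle\Lambda_{\gamma_2}u,u\rangle\le\int_\Omega\gamma_2|\nabla u|^2 .
\]
Hence $\delta\int_{\Omega\cap B_1}|\nabla u|^2\le C\int_{\Omega\setminus B_1}|\nabla u|^2$.

Next fix a real smooth function $\kappa$ with $\kappa=0$ on $B_0$ and $\kappa=1$ outside $B_1$. Then $\kappa^2u\in H_0^1(\Omega)$, and testing the equation against it gives
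\[
\int_\Omega\gamma_1\kappa^2|\nabla u|^2=-2\int_\Omega\gamma_1\kappa u\,\nabla\kappa\cdot\nabla u .
\]
By the Cauchy--Schwarz inequality,
$\|\nabla u\|_{L^2(\Omega\setminus B_1)}\le\|\kappa\nabla u\|_{L^2(\Omega)}\le C\|u\|_{L^2(\Omega)}$.

Together these estimates give $\|u\|_{H^1(\Omega)}\le C\|u\|_{L^2(\Omega)}$ for all $u\in E$. By Rellich's theorem, an $L^2$-orthonormal sequence in $E$ then has a subsequence that converges in $L^2(\Omega)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\sigma=(\gamma_1\gamma_2)^{1/2}$ and $\beta=\frac12\log(\gamma_2/\gamma_1)$, so that $\gamma_1e^{\beta}=\gamma_2e^{-\beta}=\sigma$. The function $\beta$ is Lipschitz, and it vanishes on $\partial\Omega$ by Lemma~\ref{boundary}. Multiplication by $e^{\pm\beta}$ therefore preserves $H^1(\Omega)$ and does not change traces.

Let $u_j$ be any $\gamma_j$-solution, $j=1,2$. The two Dirichlet-to-Neumann maps are equal and symmetric, so \eqref{DN} gives
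\begin{equation}\label{identity}
\begin{aligned}
0&=\langle\Lambda_{\gamma_1}u_1,u_2\rangle-\langle\Lambda_{\gamma_2}u_2,u_1\rangle\\
&=\int_\Omega\gamma_1\nabla u_1\cdot\nabla(e^{\beta}u_2)-\int_\Omega\gamma_2\nabla u_2\cdot\nabla(e^{-\beta}u_1)
=\int_\Omega\sigma\,\nabla\beta\cdot\nabla(u_1u_2).
\end{aligned}
\end{equation}
Since $\sigma\nabla\beta\in L^\infty$, the functional $v\mapsto\int_\Omega\sigma\nabla\beta\cdot\nabla v$ is bounded on $W^{1,1}(\Omega)$. By \eqref{identity} and Theorem~\ref{dense}, it is zero. Taking $v=\beta$ gives $\int_\Omega\sigma|\nabla\beta|^2=0$, so $\beta$ is constant. As $\beta$ vanishes on $\partial\Omega$, we conclude that $\beta=0$, that is, $\gamma_1=\gamma_2$.
\end{proof}

\end{document}
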